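# A short proof that Hecke-stable subschemes of a compact Shimura variety carry all mod $p$ eigensystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reppen proved that a compact mod $p$ Shimura variety of abelian type has the same systems of Hecke eigenvalues as any nonempty Hecke-stable closed subscheme. We give a short direct proof. One inclusion follows by restricting the jets of an eigenform. The other follows by passing to a simple quotient of the equivariant sheaf that the eigenform generates. We need no Hasse invariants on closures of strata, no good filtrations, and no auxiliary smooth subscheme. We then extend the theorem to all locally closed Hecke-stable subschemes.

## 1. Introduction

We keep the hypotheses of [R]. Let $(\mathbf G,\mathbf X)$ be a Shimura datum of abelian type with $\mathbf G=\mathbf G^c$, whose Shimura varieties are compact. Let $p>2$, and let $K=K_pK^p$ with $K_p$ hyperspecial and $K^p$ sufficiently small. Let $S$ be the special fibre, over $k=\overline{\mathbb F}_p$, of the integral canonical model of level $K$.

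Let $L$ be the Levi subgroup defined by the Hodge cocharacter. Each $L$-dominant weight $\eta$ gives an automorphic vector bundle $\mathcal V(\eta)$ on $S$. For a subscheme $Y\subset S$ stable under the prime-to-$p$ Hecke action, let $\Sigma(Y)$ be the set of systems of Hecke eigenvalues that appear in
$$\bigoplus_\eta H^0(Y,\mathcal V(\eta)).$$

**Theorem 1** (Reppen). *For every nonempty Hecke-stable closed subscheme $Y\subset S$, we have $\Sigma(Y)=\Sigma(S)$.*

This is the main theorem of [R], where nonemptiness is implicit. The subscheme $Y$ may be singular, reducible or nonreduced.

### Previous work

Serre [Se] proved the equality for the supersingular locus of a modular curve, and Ghitza [Gh] treated the superspecial locus of a Siegel variety. For Shimura varieties of Hodge type, Goldring and Koskivirta [GK, Theorem 11.1.1] treated the zero-dimensional Ekedahl–Oort stratum. Terakado and Yu [TY] treated the central leaves in the basic locus.

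To my knowledge, [R] contains the only previous proof of Theorem 1. It intersects $Y$ with a length stratum and passes repeatedly to singular loci, to obtain a smooth subscheme $Z\subset Y$. It then makes four comparisons, in both directions between $Z$ and each of $Y$ and $S$. Besides the conormal sequence of $Z$, these rely on two substantial results:

* the length Hasse invariants [GK, Proposition 5.2.1], which rest on the main technical theorem of [GK];
* good filtrations of certain tensor products of $L$-modules [GK, Lemma 11.2.3].

### What is new

We compare $Y$ with $S$ directly, and use neither of those results.

* **From $S$ to $Y$ (§3).** Take the first jet of an eigenform that does not vanish on $Y$. Jet bundles are formed on the smooth variety $S$, so the singularities of $Y$ play no role. No invariant section and no vanishing theorem is needed.
* **From $Y$ to $S$ (§4).** An eigenform stays nonzero in a simple quotient $Q$ of the equivariant sheaf it generates. Nakayama's lemma and a comparison of characteristic polynomials show that $Q\cong Q\otimes\omega^r$ for an ample $\omega$. Serre vanishing finishes the proof.

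These two sections are the whole proof of Theorem 1. They do not use the classification of Ekedahl–Oort strata, their closure relations, or the smoothness or surjectivity of the zip period map.

In §5 we deduce a stronger statement, which appears to be new.

**Theorem 2.** *For every nonempty Hecke-stable locally closed subscheme $Y\subset S$, we have $\Sigma(Y)=\Sigma(S)$.*

This covers all Newton strata and all central leaves. For compact $S$ it contains the complements in [R] on Ekedahl–Oort strata, length strata, and leaves closed in their Ekedahl–Oort stratum. We do not treat the complements in [R] on noncompact Shimura varieties.

### Credit for ideas

Taking the leading term of an eigenform goes back to [Se, Gh, GK]. So does raising the weight by an invariant section in order to lift a form. Jets of automorphic bundles are a classical tool; see [Ha]. Lemma 5 is due to Koskivirta [Ko, Theorem 3.1], and we give an elementary proof of it. The finiteness argument in Step 2 of §5 is familiar from [Oo] and [Ch].

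## 2. The setting

### Standard facts about $S$

Put $\Gamma=\mathbf G(\mathbb A_f^p)$. Let $G$ be the reductive group over $\mathbb F_p$ given by $K_p$, and let $\varphi$ be its Frobenius endomorphism. The Hodge cocharacter defines opposite parabolic subgroups $P,P^+\subset G_k$ with common Levi subgroup $L$. Write $a\mapsto\bar a$ for the Levi projections $P\to L$ and $\varphi(P^+)\to\varphi(L)$. The smooth group
$$E=\{(a,b)\in P\times\varphi(P^+):\ \bar b=\varphi(\bar a)\}$$
acts on $G_k$ by $(a,b)\cdot g=agb^{-1}$. The quotient $[E\backslash G_k]$ is the stack of $G$-zips [PWZ].

We use only the following foundational facts. The first two are also the framework of [R]; for the constructions see [Ki, MP, Lo, Zh, IKY].

**(F1)** The scheme $S$ is smooth and projective, and $\omega=\det\Omega_S$ is ample. The limit $\pi:\tilde S\to S$ over all prime-to-$p$ levels is a limit of finite étale Galois covers. The group $\Gamma$ acts on $\tilde S$, and $S=\tilde S/K^p$.

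**(F2)** There is a morphism $\zeta:S\to[E\backslash G_k]$ such that $\zeta\circ\pi$ is $\Gamma$-invariant. Through $E\to P$, each finite-dimensional representation $W$ of $P$ gives an *automorphic bundle* $\mathcal V(W)$ on $S$. The functor $\mathcal V$ is exact and commutes with tensor operations. The Kodaira–Spencer isomorphism identifies $\Omega_S$ equivariantly with $\mathcal V((\operatorname{Lie}G/\operatorname{Lie}P)^\vee)$.

**(F3)** The group $\Gamma$ permutes the connected components of $\tilde S$ transitively.

In characteristic zero, (F3) is [Ki, Lemma 2.2.5], a consequence of weak approximation. It passes to the special fibre because the integral models are smooth and proper.

As in [GK], $\mathcal V(\eta)$ means $\mathcal V(V_\eta)$, where $V_\eta$ is the induced $L$-module of highest weight $\eta$. Every simple $L$-module embeds in some $V_\eta$ [Ja, II.2.4].

### Hecke sheaves

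A subscheme $Y\subset S$ is *Hecke-stable* if the subscheme $\pi^{-1}(Y)$ is $\Gamma$-stable. A *Hecke sheaf* is a coherent sheaf $F$ on $S$ together with a $\Gamma$-equivariant structure on $\pi^*F$ that extends the natural action of $K^p$. These are the equivariant systems of [R].

Hecke sheaves form an abelian category with tensor products and internal Hom. Pullback along $\zeta$ produces Hecke sheaves, Hecke-stable subschemes and $\Gamma$-invariant sections. By Galois descent, the Hecke subsheaves of $F$ correspond to the $\Gamma$-stable quasi-coherent subsheaves of $\pi^*F$. The descended subsheaf is automatically coherent, since $S$ is noetherian.

For Hecke-stable $Y$, descent also gives $H^0(Y,F)=H^0(\pi^{-1}Y,\pi^*F)^{K^p}$. A double coset $K^pgK^p=\coprod_i g_iK^p$ acts on this space by $f\mapsto\sum_i g_if$. This is the usual action by pullback and trace. Let $\mathcal H$ be the spherical Hecke algebra away from $p$ and the primes where $K$ is not hyperspecial. We use only that $\mathcal H$ is commutative.

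### Eigensystems

For a $k$-vector space $M$ with an action of $\mathcal H$, let $\operatorname{Eig}M$ be the set of characters $\theta:\mathcal H\to k$ that have a nonzero eigenvector in $M$. Thus
$$\Sigma(Y)=\bigcup_\eta\operatorname{Eig}H^0(Y,\mathcal V(\eta)).$$
We use two facts of linear algebra.

**(E1)** If $0\to M'\to M\to M''$ is exact, then $\operatorname{Eig}M'\subset\operatorname{Eig}M\subset\operatorname{Eig}M'\cup\operatorname{Eig}M''$.

**(E2)** If $M$ is finite-dimensional and $M'$ is a subquotient of $M$, then $\operatorname{Eig}M'\subset\operatorname{Eig}M$.

The first is immediate. The second follows by decomposing $M$ into generalized eigenspaces.

## 3. From $S$ to $Y$

In this section $Y\subset S$ is any nonempty Hecke-stable locally closed subscheme.

**Lemma 3.** *For every representation $W$ of $P$, we have $\operatorname{Eig}H^0(Y,\mathcal V(W))\subset\Sigma(Y)$.*

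*Proof.* The functor $W\mapsto H^0(Y,\mathcal V(W))$ is left exact, so by (E1) we may assume that $W$ is simple. The unipotent radical of $P$ then acts trivially, so $W$ embeds in some $V_\eta$. Apply (E1) again. ∎

For a vector bundle $V$ on $S$, let $\mathcal P^n(V)$ be its bundle of $n$-jets, or principal parts, and let $j^n:V\to\mathcal P^n(V)$ be the $k$-linear jet map [EGA, §§16.7, 16.10]. The value of $j^nf$ at a closed point $y$ is the class of $f$ in $V_y/\mathfrak m_y^{n+1}V_y$. Since $S$ is smooth, there are exact sequences of vector bundles
$$0\to\operatorname{Sym}^n\Omega_S\otimes V\to\mathcal P^n(V)\to\mathcal P^{n-1}(V)\to0,\tag{1}$$
where $\mathcal P^{-1}(V)=0$ and $j^nf$ maps to $j^{n-1}f$.

All of this is functorial and commutes with étale pullback. So if $V$ is a Hecke sheaf, then (1) is a sequence of Hecke sheaves, and $j^n$ is $\mathcal H$-linear on global sections.

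**Proposition 4.** $\Sigma(S)\subset\Sigma(Y)$.

*Proof.* Let $V=\mathcal V(\eta)$, and let $f\in H^0(S,V)$ be a nonzero eigenform with eigensystem $\theta$. It is nonzero on some connected component $C$ of $S$. By (F3), $Y$ contains a closed point $y$ of $C$. Since $C$ is integral, the germ $f_y$ is nonzero. By Krull's intersection theorem, some jet of $f$ has nonzero value at $y$.

Let $n$ be least such that $(j^nf)|_Y\ne0$. The sequence (1) is locally split, so it stays exact on $Y$. Hence $(j^nf)|_Y$ is a nonzero $\theta$-eigenvector in $H^0(Y,\operatorname{Sym}^n\Omega_S\otimes V)$. This bundle is automorphic by (F2), so $\theta\in\Sigma(Y)$ by Lemma 3. ∎

## 4. From $Y$ to $S$

For an $E$-stable reduced locally closed subscheme $X\subset G_k$, write $S_X=\zeta^{-1}([E\backslash X])$. This is a Hecke-stable subscheme of $S$.

**Lemma 5.** *Let $O\subset G_k$ be an $E$-orbit. For some $r\ge1$, the bundle $\omega^r|_{S_O}$ has a nowhere vanishing $\Gamma$-invariant section.*

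*Proof.* Fix an embedding $G\subset\mathrm{GL}_d$ over $\mathbb F_p$, so that $\varphi$ raises matrix entries to the $p$-th power. Write $c(a)$ for the characteristic polynomial of $a$. An element of a parabolic subgroup has the same characteristic polynomial as its Levi projection, because that projection is a limit of its conjugates.

Let $g\in O(k)$, with scheme-theoretic stabilizer $E_g$. If $(a,b)\in E_g(k)$, then $a=gbg^{-1}$, so
$$c(\bar a)=c(a)=c(b)=c(\bar b)=c(\varphi(\bar a)).$$
This polynomial therefore has coefficients in $\mathbb F_p$, and its roots lie in $\mathbb F_{p^{d!}}$. By the Jordan decomposition, $(a,b)^N=1$ for $N=p^d(p^{d!}-1)$.

Let $\chi$ be the character of $E$ that defines $\omega$. The function $\chi^N-1$ vanishes on $E_g(k)$, so it is nilpotent on $E_g$. Hence $\chi^r=1$ on $E_g$ for $r=Np^m$ with $m$ large. So $\chi^r$ descends to a unit $h$ on $O=E/E_g$ satisfying $h(e\cdot x)=\chi(e)^rh(x)$. This is a trivialization of the line bundle attached to $\chi^r$ on $[E\backslash O]$. Pull it back along $\zeta$. ∎

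A Hecke sheaf is *simple* if it is nonzero and has no nonzero proper Hecke subsheaf.

**Lemma 6.** *A simple Hecke sheaf $Q$ is supported on $S_O$ for a single orbit $O$. Moreover $Q\cong Q\otimes\omega^r$ as Hecke sheaves, for some $r\geq1$.*

*Proof.* Choose a closed point $x$ with $Q_x\ne0$, and let $O$ be the orbit with $x\in S_O$. Let $I$ and $J$ be the ideals of the closed subschemes $S_{\overline O}$ and $S_{\overline O\smallsetminus O}$. Each of the Hecke subsheaves $IQ$ and $JQ$ is either $0$ or $Q$.

Since $I_x\subset\mathfrak m_x$, Nakayama's lemma gives $IQ\ne Q$. So $IQ=0$, and $Q$ is a sheaf on $S_{\overline O}$.

Since $J_x=\mathcal O_{S,x}$, we have $JQ\ne0$. So $JQ=Q$, and by Nakayama's lemma the stalks of $Q$ vanish along $S_{\overline O\smallsetminus O}$.

Thus $Q$ is the direct image of its restriction to $S_O$. Multiplication by the section of Lemma 5 is the required isomorphism. ∎

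For a Hecke sheaf $F$ and $f\in H^0(S,F)$, the subsheaf $\sum_{\gamma\in\Gamma}\mathcal O_{\tilde S}\cdot\gamma f$ of $\pi^*F$ descends to a Hecke subsheaf $\langle f\rangle\subset F$. It is the smallest one containing $f$. Suppose $f\ne0$. Since $S$ is noetherian, $\langle f\rangle$ has a maximal proper Hecke subsheaf, and this subsheaf cannot contain $f$. So *$\langle f\rangle$ has a simple quotient in which $f$ is nonzero.*

**Proposition 7.** *Let $F'$ be a quotient of a Hecke sheaf $F$, and let $\theta\in\operatorname{Eig}H^0(S,F')$. Then $\theta\in\operatorname{Eig}H^0(S,F\otimes\omega^n)$ for infinitely many $n\geq1$.*

*Proof.* Let $f\in H^0(S,F')$ be a nonzero $\theta$-eigenvector, and let $Q$ be a simple quotient of $\langle f\rangle$. The image of $f$ shows that $\theta\in\operatorname{Eig}H^0(S,Q)$. By Lemma 6, $\theta\in\operatorname{Eig}H^0(S,Q\otimes\omega^n)$ for every multiple $n$ of some $r\ge1$.

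Write $Q=F_1/F_2$ with Hecke subsheaves $F_2\subset F_1\subset F$. For large $n$, Serre vanishing gives $H^1(S,F_2\otimes\omega^n)=0$. We then have $\mathcal H$-linear maps
$$H^0(S,Q\otimes\omega^n)\twoheadleftarrow H^0(S,F_1\otimes\omega^n)\hookrightarrow H^0(S,F\otimes\omega^n).$$
These spaces are finite-dimensional, so (E2) applies. ∎

**Proof of Theorem 1.** Proposition 4 gives $\Sigma(S)\subset\Sigma(Y)$. Conversely, since $Y$ is closed, $\mathcal V(\eta)|_Y$ is a quotient of the Hecke sheaf $\mathcal V(\eta)$. By Proposition 7, every eigensystem in $H^0(Y,\mathcal V(\eta))$ appears in $H^0(S,\mathcal V(\eta)\otimes\omega^n)$ for some $n$. It therefore lies in $\Sigma(S)$, by Lemma 3. ∎

## 5. Locally closed subschemes

This section is not needed for Theorem 1.

**Proof of Theorem 2.** Proposition 4 gives $\Sigma(S)\subset\Sigma(Y)$. For the converse, let $V=\mathcal V(\eta)$ and $\theta\in\operatorname{Eig}H^0(Y,V)$. By Theorem 1, it suffices to find a nonempty Hecke-stable closed subscheme $Z$ with $\theta\in\Sigma(Z)$.

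*Step 1: passing to a coherent sheaf on $S$.* Let $\overline Y$ be the scheme-theoretic closure of $Y$, and put $B=V|_{\overline Y}$. Let $I\subset\mathcal O_S$ be the ideal of the reduced boundary $\overline Y\smallsetminus Y$. These constructions commute with étale pullback, so $B$ and $I$ are Hecke sheaves. Deligne's formula for sections over an open subset [St, Tag 01YB] says that restriction induces an isomorphism
$$\varinjlim_a\operatorname{Hom}(I^a,B)\xrightarrow{\ \sim\ }H^0(Y,V).$$
Here $\operatorname{Hom}$ denotes all $\mathcal O_S$-linear maps. Each term is the finite-dimensional space of sections of the Hecke sheaf $\mathcal Hom(I^a,B)$, and restriction is $\mathcal H$-linear. By (E2), for some $A=I^a$ there is a nonzero $\theta$-eigenvector $u\in\operatorname{Hom}(A,B)$.

*Step 2: passing to a finite subscheme.* Let $Q$ be a simple quotient of $\langle u\rangle\subset\mathcal Hom(A,B)$. Let $Z$ be the support of $Q$ with its reduced structure, and let $J$ be the ideal of $Z$. Then $Z$ is nonempty, closed and Hecke-stable. By Lemmas 5 and 6, a positive power of the ample bundle $\omega$ is trivial on the projective scheme $Z$. So $Z$ is a finite set of reduced points.

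The germ of $u$ is nonzero at some point of $Z$. Otherwise every $\gamma u$ would have zero germs along $\pi^{-1}Z$, and so would $Q$. By Krull's intersection theorem there is therefore a largest $m\geq0$ with $u(A)\subset J^mB$. Put
$$A'=A/JA,\qquad B'=J^mB/J^{m+1}B.$$
These are vector bundles on $Z$, and $u$ induces a nonzero $\theta$-eigenvector in
$$\operatorname{Hom}(A',B')=H^0(Z,A'^\vee\otimes B').$$

*Step 3: comparison with automorphic bundles.* Among Hecke sheaves killed by $J$, let $\mathcal C$ be the smallest class that contains every $\mathcal V(W)|_Z$ and is closed under subquotients and extensions. On $Z$, tensor products and duals are exact, and they preserve the family of bundles $\mathcal V(W)|_Z$. So they preserve $\mathcal C$. The functor $H^0(Z,-)$ is also exact. By (E1), (E2) and Lemma 3, it follows that $\operatorname{Eig}H^0(Z,F)\subset\Sigma(Z)$ for every $F\in\mathcal C$.

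It remains to show that $A'$ and $B'$ lie in $\mathcal C$. Each has the form $F_1/F_2$, with Hecke subsheaves $JF_1\subset F_2\subset F_1\subset U$ of an automorphic bundle $U$, namely $\mathcal O_S$ or $V$. By the Artin–Rees lemma, $F_1\cap J^iU\subset JF_1$ for large $i$. So the images of the $F_1\cap J^iU$ form a finite filtration of $F_1/F_2$. Its graded pieces are subquotients of
$$J^iU/J^{i+1}U\cong(\operatorname{Sym}^i\Omega_S\otimes U)|_Z.$$
This canonical isomorphism holds because $Z$ is a finite reduced subscheme of the smooth variety $S$. The right side lies in $\mathcal C$ by (F2).

Hence $A'$, $B'$ and $A'^\vee\otimes B'$ lie in $\mathcal C$, and $\theta\in\Sigma(Z)$. ∎
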